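# A Cheng–Yau theorem for the affine hyperspheres of projective special Kähler geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baues and Cortés showed that the canonical circle bundle of a projective special Kähler manifold is locally a proper affine hypersphere. We prove a global version of their theorem in the Lorentzian case, which is the case of supergravity and of Calabi–Yau moduli. The base is complete if and only if the hypersphere is Euclidean complete, if and only if it is properly embedded. The hypersphere is then asymptotic to an open cone, and this cone determines the geometry. Every complete manifold of this type has holomorphic sectional curvature in $[-4,-\frac43]$, which is sharp, and its universal cover is Stein and diffeomorphic to $\mathbb R^{2n}$. We deduce Lu's conjecture on complete Weil–Petersson metrics whenever the monodromy is not thin.

## 1. Introduction

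### 1.1 Setting

Let $(V,\langle\, ,\rangle)$ be a real symplectic vector space of dimension $2n+2$, with $n\ge1$. On $V_{\mathbb C}$ consider the Hermitian form $\gamma(x,y)=i\langle x,\bar y\rangle$.

A *marked projective special Kähler (PSK) manifold* is a connected complex $n$-manifold $M$ with a holomorphic immersion $\Phi:M\to\mathbb P(V_{\mathbb C})$ such that, for local holomorphic lifts $\sigma$ of $\Phi$:

- $F=\operatorname{span}(\sigma,\partial_1\sigma,\dots,\partial_n\sigma)$ is Lagrangian;
- $\gamma$ is positive on $L=\mathbb C\sigma$ and negative definite on the $\gamma$-orthogonal complement $H$ of $L$ in $F$.

Thus $V_{\mathbb C}=L\oplus H\oplus\bar H\oplus\bar L$ is a $\gamma$-orthogonal decomposition with signs $+,-,+,-$. The Kähler metric of $M$ is
$$g=\sum K_{j\bar k}\,dz^jd\bar z^k,\qquad K=-\log\gamma(\sigma,\sigma).$$
This is $-\bar g$ in the notation of [BC]. Complex hyperbolic space has holomorphic sectional curvature $-4$ in this normalization.

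"PSK" always refers to this signature. The universal cover of any PSK manifold $X$ is marked, and $\Phi$ is equivariant for a monodromy representation $\pi_1(X)\to \mathrm{Sp}(V)$; see [ACD] and [BC, §1.2].

Let $S\to M$ be the circle bundle of vectors $\Omega\in L$ with $\gamma(\Omega,\Omega)=1$, and put
$$\psi:S\to V,\qquad \psi(\Omega)=\Omega+\bar\Omega .$$
For $x\in V$ and $p\in M$, let $a_x(p)$ and $b_x(p)$ be the lengths, measured by $|\gamma|$, of the components of $x$ in $L_p$ and $H_p$. In physics, $a_x$ is the modulus of the central charge of $x$.

### 1.2 Known results

The main theorem of Baues and Cortés [BC] says that $\psi$ immerses $S$ as a proper affine hypersphere, carrying an affine Sasakian structure that determines the geometry of $M$. This is a local statement. Their classification of complete examples concerns the other signature, in which the Blaschke metric is definite. Here the Blaschke metric is Lorentzian and the hypersphere is not convex.

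The model for a global statement is the theorem conjectured by Calabi and proved by Cheng–Yau and others ([CY]; see [Lo, Theorem 3]). A *convex* hyperbolic affine sphere is complete if and only if it is properly embedded. It is then asymptotic to a convex cone, which determines it.

The closest results in special geometry that I know are these.

- Lu [Lu] proved that completeness bounds the cubic form $C$ and its derivatives. In particular $\sum|C_{jkl}|^2\le n(n+3)/3$. This gives negative scalar curvature, and for $n=1$ it gives Theorem B(1) below. For $n\geq2$ this inequality does not give negative holomorphic sectional curvature. Lu conjectured that a moduli space of Calabi–Yau threefolds with complete Weil–Petersson metric is locally symmetric.
- Cortés–Han–Mohaupt [CHM] and Cortés–Dyckmanns–Suhr [CDS] gave sufficient conditions for completeness, for cubic prepotentials and for regular boundary behaviour respectively. Intrinsic characterizations of the structure are given in [Ma, CH].
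- For projective special *real* manifolds, which are level sets of cubic polynomials, closedness is equivalent to completeness [CNS]. Lindemann [Li] found a sharp bound on their cubic form.
- Critical points of $a_x$ at which $a_x>0$ are the *attractor points* of [FKS]. They are nondegenerate local minima [FGK]. Their uniqueness was discussed by Moore [Mo] and, in five-dimensional supergravity, by Wijnholt–Zhukov [WZ]. Raman–Vafa [RV] conjecture that marked moduli spaces are contractible.
- For compact curves the monodromy is a maximal representation into $\mathrm{Sp}(4,\mathbb R)$. Discreteness, faithfulness and the uniformization of circle bundles are then part of [BIW, CTT]. Filip [Fi] uniformized circle bundles attached to variations of Hodge structure of type $(1,1,1,1)$ over finite-area curves, assuming that the middle Higgs field is an isomorphism.

### 1.3 New results

**Theorem A.** *For a marked PSK manifold $M$ the following are equivalent.*

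- (a) *$g$ is complete.*
- (b) *The Lorentzian Blaschke metric of $S$ is geodesically complete.*
- (c) *The pull-back by $\psi$ of a Euclidean metric on $V$ is complete.*
- (d) *$\psi$ is a proper embedding.*

*If they hold, then $M$ is diffeomorphic to $\mathbb R^{2n}$, and:*

1. *The map $(r,\Omega)\mapsto r\psi(\Omega)$ is a diffeomorphism from $(0,\infty)\times S$ onto an open cone $U\subset V$. The function $\varphi(x)=\inf_M a_x$ is continuous on $V$ and homogeneous of degree one, with $U=\{\varphi>0\}$ and $\psi(S)=\{\varphi=1\}$. So the hypersphere is a radial graph asymptotic to $\partial U$.*
2. *For every $p\in M$,*
$$\{x: b_x(p)<a_x(p)/\sqrt3\}\ \subset\ U\ \subset\ \{x: b_x(p)<\sqrt3\,a_x(p)\}.$$
3. *If $M_1,M_2$ are complete and marked in the same symplectic space, and $U_1\subset U_2$, then $\psi_1(S_1)=\psi_2(S_2)$ and $\Phi_1(M_1)=\Phi_2(M_2)$.*

Thus in the complete case an open subset of the symplectic space determines everything. The metric, the connection and the Sasakian structure can all be recovered from it.

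**Theorem B.** *Let $X$ be a complete PSK manifold with universal cover $M$.*

1. *The cubic form satisfies $|C(u,v,w)|\le 2/\sqrt3$ on unit vectors, and the holomorphic sectional curvature lies in $[-4,-\frac43]$. These bounds are optimal in every dimension. Moreover $\mathrm{Ric}\le-\frac23g$.*
2. *$M$ is Stein and diffeomorphic to $\mathbb R^{2n}$, and has an exhausting Kähler potential with bounded gradient. If $X$ is compact, it is Kähler hyperbolic and $(-1)^n\chi(X)>0$.*
3. *$\Phi$ embeds $M$ as a closed submanifold of the domain of $\gamma$-positive lines. Its image is bounded in an affine chart of $\mathbb P(V_{\mathbb C})$. The monodromy representation is faithful and has discrete image.*

**Theorem C.** *Let $X$ be a smooth quasi-projective variety with a complete PSK structure. Suppose its monodromy group $\Gamma$ preserves a lattice of $V$ on which $\langle\,,\rangle$ is integral. If $\Gamma$ has finite index in the integral points of its Zariski closure, then $X$ is locally symmetric.*

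I do not characterize the cones that occur in Theorem A. I also do not decide Lu's conjecture for thin monodromy, that is, when the index in Theorem C is infinite.

The cut-off arguments below follow the methods of Calabi [Ca], Cheng–Yau [CY] and Pogorelov [Po]. Lemma 2 is a directional form of Lu's Bochner computation. Section 4 uses the attractor flow, and is close in spirit to Filip's growth estimates for flat sections.

## 2. Local formulas

We identify $v\in T^{1,0}M$ with the real vector $v+\bar v$. Write $(v,w)=\sum K_{j\bar k}v^j\bar w^k$, so that $g=\operatorname{Re}(\,,)$. At $\Omega=e^{K/2}\sigma\in S$ put
$$e_v=e^{K/2}\big(\partial_v\sigma+(\partial_vK)\sigma\big)\in H,\qquad C(u,v,w)=ie^K\langle\partial_u\partial_v\sigma,\partial_w\sigma\rangle .$$
These depend only on $\Omega$. Rotating $\Omega$ by $e^{i\alpha}$ multiplies them by $e^{i\alpha}$ and $e^{2i\alpha}$ respectively. We have $\gamma(e_v,e_w)=-(v,w)$, and $C$ is symmetric because $F$ is Lagrangian. Indices $j,k,\dots$ refer to a unitary frame.

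A tangent vector to $S$ over $v$ has the form $\dot\Omega=i\vartheta\Omega+e_v$ with $\vartheta\in\mathbb R$. It is *horizontal* if $\vartheta=0$. By [BC], the Blaschke metric is a constant multiple of $\vartheta^2-|v|^2$.

The next lemma is standard [St]. We include the proof to fix the constants.

**Lemma 1.** *Along a horizontal curve over a curve with velocity $v$, and for a parallel field $w$,*
$$\dot\Omega=e_v,\qquad \dot e_w=(w,v)\Omega+\sum_kC(v,w,\partial_k)\,\bar e_k. \tag{1}$$
*The covariant derivative $DC$, taken along horizontal curves, is complex multilinear and totally symmetric. For unit vectors $v,w$, the bisectional curvature is*
$$\mathrm{Rm}(v,w,w,v)+\mathrm{Rm}(iv,w,w,iv)=2\big(|C(v,w,\cdot)|^2-1-|(v,w)|^2\big)\ \ge-4. \tag{2}$$

*Proof.* Choose coordinates centred at $p$, and the lift $\sigma$, so that $K=|z|^2+O(|z|^4)$. Call this an *adapted chart*. Write $\sigma_j=\partial_j\sigma$, and similarly for higher derivatives. At $p$,
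$$d\Omega=\sum e_j\,dz^j,\qquad de_j=\sigma\,d\bar z^j+\sum\sigma_{jk}\,dz^k.$$
Differentiating $\gamma(\sigma,\sigma)=e^{-K}$ shows that $\sigma_{jk}(p)$ is $\gamma$-orthogonal to $F$. Also $\langle\sigma_{jk},\sigma\rangle=0$. Hence $\sigma_{jk}(p)\in\bar H$, and pairing with $e_l$ gives $\sigma_{jk}(p)=\sum_lC_{jkl}\bar e_l$. This proves (1).

At $p$, the tensor $DC$ is the ordinary derivative of the holomorphic functions $i\langle\sigma_{jk},\sigma_l\rangle$. Since $\bar H$ is isotropic, $D_mC_{jkl}=i\langle\sigma_{jkm},\sigma_l\rangle$. This is symmetric in $j,k,m$ as well as in $j,k,l$.

Finally, four derivatives of $\gamma(\sigma,\sigma)=e^{-K}$ give, at $p$,
$$-K_{j\bar k l\bar m}=\sum_s C_{jls}\overline{C_{kms}}-\delta_{jk}\delta_{lm}-\delta_{jm}\delta_{lk}. \tag{3}$$
The bisectional curvature is $-2K_{v\bar vw\bar w}$, which gives (2). ∎

Define a continuous function on $M$ by
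$$\lambda(p)=\max_{|v|=1}|C(v,v,v)|.$$
By Banach's theorem [Ba], a symmetric multilinear form on a Euclidean space attains its norm on the diagonal. Applied to $\operatorname{Re}C$, this gives
$$|C(u,v,w)|\le\lambda\,|u||v||w|. \tag{4}$$

Let $f$ be a function on $S$ and $v$ a unit vector. Write $f'_v,f''_v$ for the derivatives of $f$ along the horizontal lift of the geodesic with initial velocity $v$. Put
$$\Box_vf=\tfrac14(f''_v+f''_{iv}),\qquad |\partial_vf|^2=\tfrac14\big((f'_v)^2+(f'_{iv})^2\big).$$
For functions on $M$, $\Box_vf$ is the complex Hessian $f_{v\bar v}$. The chain rule reads $\Box_v\beta(f)=\beta'(f)\Box_vf+\beta''(f)|\partial_vf|^2$. Since $C(iv,iv,\cdot)=-C(v,v,\cdot)$, equation (1) gives
$$\Omega''_v+\Omega''_{iv}=2\Omega. \tag{5}$$

**Lemma 2.** *Let $\chi$ be smooth near $p$, and suppose $\lambda^2e^{-\chi}$ has a positive local maximum at $p$. Then some unit vector $v$ at $p$ satisfies $3\lambda(p)^2-4\le\Box_v\chi$.*

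*Proof.* Take an adapted chart in which $v=\partial_1$ realizes $\lambda(p)$. Near $p$, the smooth function
$$f=2K+\log|\langle\sigma_{11},\sigma_1\rangle|^2-3\log K_{1\bar1}$$
satisfies $f\le\log\lambda^2$, with equality at $p$. So $f-\chi$ has a local maximum at $p$. The middle term of $f$ is pluriharmonic. By (3),
$$\Box_v\chi\ \ge\ f_{1\bar1}=2+3\big(|C(v,v,\cdot)|^2-2\big)\ \ge\ 3\lambda(p)^2-4 .\qquad∎$$

## 3. The sharp bound on the cubic form

In this section $M$ is complete.

**Lemma 3.** *Given $o\in M$, there are a continuous proper function $\rho\ge0$ with $\rho(o)=0$ and a constant $A$ with the following property. Near each point $p$ there is a smooth $\tilde\rho\ge\rho$ with $\tilde\rho(p)=\rho(p)$, such that for all $R>\rho(p)$ and all unit $v$,*
$$\Box_v\big(-\log(R-\tilde\rho)\big)\le\frac{A(R+1)}{(R-\rho)^2}\quad\text{at }p. \tag{6}$$

*Proof.* Let $r=d(o,\cdot)$, and suppose $r(p)\ge2$. Let $c:[0,1]\to M$ be the last unit segment of a minimizing geodesic from $o$ to $p$. Extend $Y\in T_pM$ to a parallel field along $c$. For small $Y$ put
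$$\tilde r(\exp_pY)=r(p)-1+\operatorname{length}\big(s\mapsto\exp_{c(s)}(sY)\big).$$
Then $\tilde r$ is smooth, $\tilde r\ge r$ with equality at $p$, and $|\nabla\tilde r(p)|=1$. The second variation formula gives
$$\operatorname{Hess}\tilde r(Y,Y)\le\int_0^1\big(|Y|^2-s^2\,\mathrm{Rm}(Y,\dot c,\dot c,Y)\big)\,ds .$$
Adding the cases $Y=v$ and $Y=iv$ and using (2), we get $4\Box_v\tilde r\le2+\frac43$.

Let $\beta$ be smooth and nondecreasing, zero on $[0,2]$, and of slope one near infinity. Put $\rho=\beta(r)$. Take $\tilde\rho=\beta(\tilde r)$ if $r(p)\ge2$, and $\tilde\rho=0$ otherwise. Then $\Box_v\tilde\rho\le A$ and $|\partial_v\tilde\rho|^2\le A$ at $p$, with $A$ depending only on $\beta$. The chain rule gives (6). ∎

**Proof of Theorem B(1).** Fix $o$ with $\lambda(o)>0$. On the compact set $\{\rho\le R\}$, the function $\lambda^2(R-\rho)^2$ attains a positive maximum at a point $p$ with $\rho(p)<R$. Then $\lambda^2(R-\tilde\rho)^2$ has a local maximum at $p$. Lemma 2 and (6) give
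$$3\lambda(o)^2R^2\le3\lambda(p)^2(R-\rho(p))^2\le4R^2+2A(R+1).$$
Letting $R\to\infty$, we obtain
$$\lambda\le2/\sqrt3. \tag{7}$$
By (2), the holomorphic sectional curvature is $2|C(v,v,\cdot)|^2-4$. By (4) and (7) it lies in $[-4,-\frac43]$.

For the Ricci curvature, fix a unit vector $v$. Let $s_1\ge s_2\ge\cdots$ be the singular values of $Q=C(v,\cdot,\cdot)$, so that $s_j^2\le\frac43$. For a unit vector $u$ with $(u,v)=0$, put $w=\sqrt{2/3}\,u+e^{i\alpha}v/\sqrt3$. The Fourier coefficient of $e^{i\alpha}$ in $C(w,w,w)$ is $\frac2{\sqrt3}Q(u,u)$. So (7) gives $|Q(u,u)|\le1$.

The real quadratic form $\operatorname{Re}Q$ has eigenvalues $\pm s_j$, and we have just bounded it by $|u|^2$ on a subspace of real codimension two. Hence $s_j\le1$ for $j\ge3$, and $\sum s_j^2\le n+\frac23$. By (2),
$$\mathrm{Ric}(v,v)=2\Big(\sum s_j^2-n-1\Big)\le-\tfrac23 .$$

The value $-4$ is attained by complex hyperbolic space. In every dimension there are complete PSK tube domains with $K=-\log h(\operatorname{Im}z)$ for a real cubic form $h$ [CHM]. Examples are the types G and BD of [BC]. If $iy$ lies in such a domain, the curve $\tau\mapsto\tau y$, $\operatorname{Im}\tau>0$, has metric $3|d\tau|^2/4(\operatorname{Im}\tau)^2$, of curvature $-\frac43$. By the Gauss equation, the ambient holomorphic sectional curvature along it is at least $-\frac43$. So the upper bound and (7) are attained. ∎

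## 4. Completeness implies proper embedding

In this section $M$ is complete. Fix $x\in V$ and write $a=a_x$, $b=b_x$. Put $Z=\gamma(\Omega,x)$, and define a tangent vector $\zeta$ by $(v,\zeta)=\gamma(e_v,x)$. Then
$$x=(\bar Z\Omega-e_\zeta)+\overline{(\bar Z\Omega-e_\zeta)},\qquad a=|Z|,\qquad b=|\zeta| .$$
Along the horizontal lift of a geodesic, (1) gives
$$\dot Z=(v,\zeta),\qquad \ddot Z=|v|^2Z-C(v,v,\zeta).$$
At a point where $a>0$, choose the phase of $\Omega$ so that $Z=a$. Then
$$\nabla a=\zeta,\qquad \operatorname{Hess}a(v,v)=a|v|^2-\operatorname{Re}C(v,v,\zeta)+\frac{(\operatorname{Im}(v,\zeta))^2}{a}. \tag{8}$$
So a point $q$ with $a(q)>0$ is critical exactly when $x=a(q)\psi(\Omega)$ for some $\Omega\in S_q$. At such a point $\operatorname{Hess}a=a\,g$.

On $\{a>0,\ b>0\}$ put $t=b/a=|\nabla\log a|$, and let a prime denote differentiation along the unit field $\nu=\nabla a/b$. By (8),
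$$a'=b,\qquad b'=a-b\operatorname{Re}C(\nu,\nu,\nu).$$
Thus $t'=1-t^2-t\operatorname{Re}C(\nu,\nu,\nu)$, and (7) gives
$$\Big(\frac1{\sqrt3}-t\Big)(\sqrt3+t)\ \le\ t'\ \le\ (\sqrt3-t)\Big(\frac1{\sqrt3}+t\Big). \tag{9}$$

**Proposition 4.** *Suppose $b(p)<a(p)/\sqrt3$ at some point $p$. Then $a>0$ and $b<\sqrt3\,a$ everywhere. The function $a$ has exactly one critical point $q$, and*
$$a\ \ge\ a(q)\,m\big(d(q,\cdot)\big),\qquad m(s)=\tfrac14\big(3e^{s/\sqrt3}+e^{-\sqrt3s}\big). \tag{10}$$
*Moreover $M$ is diffeomorphic to $\mathbb R^{2n}$.*

*Proof.* **Existence of $q$.** If $b(p)=0$, take $q=p$. Otherwise follow the maximal integral curve of $-\nu$ from $p$. By (9), $t$ decreases along it at a rate of at least $1-\sqrt3\,t(p)>0$. Since $t>0$, the curve has finite length, and so it converges to a point $q$. Along the curve $|\nabla\log a|<1$, so $a(q)>0$. By maximality, $b(q)=0$.

**Gradient lines leaving $q$.** Let $\mathcal B\subset\{a>0\}$ be the basin of attraction of $q$ for $-\nabla a$. Since $q$ is a nondegenerate minimum, $\mathcal B$ is open and trajectories reach $q$ in finite length. So every point of $\mathcal B\setminus\{q\}$ lies on a maximal integral curve $c:(0,s_*)\to\mathcal B$ of $\nu$ with $c(0+)=q$ and $t(0+)=0$.

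The function $m'/m$ vanishes at $0$, is positive for $s>0$, and satisfies the left inequality of (9) with equality. The constant $\sqrt3$ satisfies the right inequality with equality. Comparison for ordinary differential equations gives
$$0<\frac{m'(s)}{m(s)}\le t(c(s))<\sqrt3,\qquad\text{hence}\qquad a(c(s))\ge a(q)\,m(s). \tag{11}$$
If $s_*$ were finite, $c$ would converge to a point where $a>0$ and $b>0$, contradicting maximality. So $s_*=\infty$.

**The basin is all of $M$.** By the Morse lemma, for small $\delta>0$ the component $\mathcal D$ of $\{a\le a(q)+\delta\}$ containing $q$ is a closed ball inside $\mathcal B$. Let $y_j\in\mathcal B$ converge to a point $y\notin\mathcal D$. For large $j$, the point $y_j$ is obtained from some $w_j\in\partial\mathcal D$ by flowing along $\nu$ for a time $s_j\geq0$. The values $a(y_j)$ are bounded, so by (11) the times $s_j$ are bounded. Pass to a subsequence with $w_j\to w$ and $s_j\to s$. The flow from $w$ exists for all positive times, so $y$ is its value at time $s$. Hence $y\in\mathcal B$.

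So $\mathcal B$ is open and closed, and $\mathcal B=M$. The inequalities follow from (11), because $d(q,c(s))\le s$ and $m$ is increasing. Finally, the basin of a nondegenerate minimum is diffeomorphic to Euclidean space. ∎

**Proof of (a)⇒(d), and of parts 1 and 2 of Theorem A.** Let $\Psi(r,\Omega)=r\psi(\Omega)$. Its derivative is
$$\dot\Psi=\dot r\,(\Omega+\bar\Omega)+r\vartheta\,(i\Omega-i\bar\Omega)+r\,(e_v+\bar e_v). \tag{12}$$
So $\Psi$ is a real-analytic local diffeomorphism onto a connected open cone $U$.

Let $x=r\psi(\Omega)$ with $\Omega\in S_q$. Then $a_x(q)=r$ and $b_x(q)=0$, so Proposition 4 applies. In particular $M$ is diffeomorphic to $\mathbb R^{2n}$. The vector $x$ determines $q$, as the unique critical point of $a_x$. It then determines $r\Omega$, as its component in $L_q$. Hence $\Psi$ is injective. By (10), $\varphi(x)=r$.

Both inclusions in part 2 now follow from Proposition 4.

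Suppose $\varphi(x)>0$. Then $\log a_x$ is smooth and bounded below on a complete manifold, so the infimum of $|\nabla\log a_x|=b_x/a_x$ is zero. By part 2, $x\in U$. Thus $U=\{\varphi>0\}$.

The function $\varphi$ is real-analytic on $U$. As an infimum of continuous functions it is upper semicontinuous on $V$. Since it is nonnegative and vanishes off $U$, it is continuous everywhere. So $\psi$ is an embedding onto the closed set $\{\varphi=1\}$, and is therefore proper. ∎

## 5. The remaining implications

The implication (d)⇒(c) is clear.

**Proof of (a)⇔(b).** Up to a constant factor, $S\to M$ is a semi-Riemannian submersion. So horizontal lifts of geodesics are geodesics, and (b) implies (a).

Conversely, the circle action is isometric, so $\vartheta$ is constant along any Blaschke geodesic. So is $\vartheta^2-|v|^2$. The geodesic therefore has constant speed for the Riemannian metric $\vartheta^2+|v|^2$. If $g$ is complete, this metric is complete, because the fibres are compact. On bounded time intervals the velocity then stays in a compact subset of $TS$, and the geodesic extends. ∎

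It remains to prove (c)⇒(a). We use an interior estimate of Pogorelov type for $\lambda$.

Fix $o\in M$ and $\Omega_0\in S_o$. Let $\|\cdot\|$ be the Hodge norm at $o$. This is the Hermitian norm on $V_{\mathbb C}$ for which $L_o,H_o,\bar H_o,\bar L_o$ are orthogonal and which is given by $|\gamma|$ on each of them. Both $|\gamma(x,y)|$ and $|\langle x,y\rangle|$ are at most $\|x\|\|y\|$. Let $\Pi$ be the orthogonal projection with kernel $L_o$. Define smooth functions on $M$ by
$$N=\|\Pi\Omega\|^2,\qquad E=\|\Omega\|^2+\sum_j\|e_j\|^2 .$$
Then $N(o)=0$, $E(o)=n+1$, and $E\ge\gamma(\Omega,\Omega)=1$.

**Lemma 5.** *For every unit vector $v$,*
$$|\partial_vN|^2\le NE,\qquad \Box_vN\le E,\qquad \Box_v\log E\le2(1+\lambda^2).$$

*Proof.* By (1), $|\partial_vN|\le\|\Pi e_v\|\,\|\Pi\Omega\|$. By (5), $\Box_vN=\|\Pi e_v\|^2+N$. These give the first two inequalities.

Take a parallel unitary frame along the geodesic with velocity $v$, and lift the geodesic horizontally. Let $P$ be the matrix with columns $\Omega,e_1,\dots,e_n,\bar e_1,\dots,\bar e_n,\bar\Omega$, written in a $\|\cdot\|$-unitary basis. With $Q=C(v,\cdot,\cdot)$, equation (1) and its conjugate say
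$$\dot P=PT,\qquad T=\theta+\theta^*,\qquad
\theta=\begin{pmatrix}0&0&0&0\\ v&0&0&0\\0&Q&0&0\\0&0&v^{t}&0\end{pmatrix}. \tag{13}$$
Put $W=P^*P$, so that $\operatorname{tr}W=2E$. Since $\dot W=TW+WT$,
$$(\operatorname{tr}W)''=4\operatorname{tr}(WT^2)+2\operatorname{tr}(W\dot T).$$
The only possibly nonzero blocks of $\dot T$ are $DC(v,v,\cdot,\cdot)$ and its adjoint. So replacing $v$ by $iv$ changes $\theta$ to $i\theta$ and $\dot T$ to $-\dot T$. Adding the two cases gives
$$\Box_v\operatorname{tr}W=2\operatorname{tr}\big(W(\theta\theta^*+\theta^*\theta)\big).$$
The matrix $\theta\theta^*+\theta^*\theta$ is block diagonal, with blocks $1$, $vv^*+Q^*Q$, $QQ^*+\bar vv^t$ and $1$. By (4), its norm is at most $1+\lambda^2$. Hence $\Box_v\log E\le\Box_vE/E\le2(1+\lambda^2)$. ∎

The argument will work because the coefficient $2$ of $\lambda^2$ here is smaller than the coefficient $3$ in Lemma 2.

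**Lemma 6.** *If (c) holds, then $o$ has a compact neighbourhood $Y$ with $N\ge\frac1{50}$ on $\partial Y$.*

*Proof.* Where $\gamma(\Omega,\Omega_0)\ne0$, use the holomorphic lift
$$\sigma=\Omega/\gamma(\Omega,\Omega_0)=\Omega_0+y,\qquad y=(y_1,y_2,y_3)\in H_o\oplus\bar H_o\oplus\bar L_o .$$
Let $O\subset M$ be the open set where this lift is defined and $\|y\|<\frac13$. On $O$ we have $\gamma(\sigma,\sigma)\ge\frac89$.

Let $\eta=\partial_vy=(\eta_1,\eta_2,\eta_3)$ at a point of $O$. Since $\langle\sigma,\eta\rangle=0$,
$$\|\eta_3\|=|\langle\Omega_0,\eta\rangle|=|\langle y,\eta\rangle|\le\tfrac13\|\eta\| .$$
Since $\eta\in F$ and $\gamma$ is negative on $H$,
$$\|\eta\|^2-2\|\eta_1\|^2-2\|\eta_3\|^2=\gamma(\eta,\eta)\le\frac{|\gamma(\eta,\sigma)|^2}{\gamma(\sigma,\sigma)}=\frac{|\gamma(\eta,y)|^2}{\gamma(\sigma,\sigma)}\le\tfrac18\|\eta\|^2 .$$
As $1-\frac29-\frac18>\frac12$, we get $\|\eta\|\le2\|\eta_1\|$. So $y_1:O\to H_o$ is a local biholomorphism with $\|dy\|\le2\|dy_1\|$.

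Let $\xi\in H_o$ with $\|\xi\|<\frac16$. Lift the segment $[0,\xi]$ through $y_1$, starting at $o$, as far as possible. Along the lift, $y$ has length at most $2\|\xi\|<\frac13$. So the curve $\Omega=\sigma/\sqrt{\gamma(\sigma,\sigma)}$ in $S$ has finite length for the metric in (c), and therefore converges. Its limit lies over $O$. It follows that the whole segment lifts.

The endpoints of these lifts define a holomorphic right inverse of $y_1$ on the ball of radius $\frac16$. This right inverse is an open embedding. Let $Y$ be the image of the closed ball of radius $\frac17$. On $\partial Y$ we have $\|y\|\ge\frac17$, and so
$$N=\frac{\|y\|^2}{\gamma(\sigma,\sigma)}\ge\frac{\|y\|^2}{1+\|y\|^2}\ge\frac1{50}.\qquad∎$$

**Proof of (c)⇒(a).** Let $\varepsilon=\frac1{50}$, and suppose $\lambda(o)>0$. The function $\lambda^2\max(\varepsilon-N,0)^2/E$ attains a positive maximum on $Y$, at an interior point where $N<\varepsilon$. Apply Lemma 2 there with $\chi=\log E-2\log(\varepsilon-N)$. By Lemma 5,
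$$3\lambda^2-4\le2(1+\lambda^2)+\frac{2E}{\varepsilon-N}+\frac{2NE}{(\varepsilon-N)^2}
=2+2\lambda^2+\frac{2\varepsilon E}{(\varepsilon-N)^2}.$$
Since $E\ge1$, the maximum value is at most $6\varepsilon^2+2\varepsilon$. Evaluating at $o$ gives $\lambda(o)^2\le106(n+1)$. Condition (c) does not depend on the choice of Euclidean norm, and $o$ was arbitrary. So $\lambda$ is bounded on $M$.

Now take a unit-speed geodesic defined on a bounded interval. In (13) the matrix $T$ is bounded, so $P$ is bounded by Gronwall's inequality. In particular $\dot\Omega=e_v$ is bounded. The horizontal lift thus has finite length for the metric in (c), and converges. So the geodesic converges, and $g$ is complete. ∎

## 6. The cone determines the hypersphere

For $x\in V$, let $x^\perp$ denote its symplectic orthogonal.

**Lemma 7.** *Let $M$ be complete and let $x=r\psi(\Omega)\in U$. Then $d\varphi_x=-\langle\operatorname{Im}\Omega,\cdot\rangle$. The flat Hessian $\nabla^2\varphi_x$ induces a negative definite form on $x^\perp/\mathbb Rx$. For $h,h'\in x^\perp$,*
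$$\nabla^2\varphi_x(h,h)+\nabla^2\varphi_x(h',h')\le-\frac{|\langle h,h'\rangle|}{\varphi(x)}. \tag{14}$$

*Proof.* For $h\in V$ write $x+sh=r(s)\psi(\Omega(s))$. Then $r(s)=\varphi(x+sh)$, and $h$ equals the right side of (12). This gives
$$\dot r=\operatorname{Re}\gamma(\Omega,h)=-\langle\operatorname{Im}\Omega,h\rangle,\qquad \langle x,h\rangle=\langle x+sh,h\rangle=-2r^2\vartheta .$$
If $h\in x^\perp$, then $\vartheta\equiv0$, and so $\ddot r=\operatorname{Re}\gamma(e_v,h)=-r|v|^2$. Putting $u=rv$, we have
$$h\equiv e_u+\bar e_u \pmod{\mathbb Rx},\qquad \nabla^2\varphi_x(h,h)=-|u|^2/\varphi(x).$$
If $h'$ corresponds in the same way to $u'$, then $|\langle h,h'\rangle|=2|\operatorname{Im}(u,u')|\le|u|^2+|u'|^2$. ∎

**Proof of Theorem A(3).** Since $U_1\subset U_2$, the function $f=\varphi_2\circ\psi_1$ is smooth and positive on $S_1$. We first show that $f\ge1$.

Let $\Omega\in S_1$ and $x=\psi_1(\Omega)$, and let $v$ be a unit tangent vector of $M_1$ at the base point. The horizontal derivatives of $\psi_1$ along $v$ and $iv$ are $h=e_v+\bar e_v$ and $h'=e_{iv}+\bar e_{iv}$. They lie in $x^\perp$ and satisfy $|\langle h,h'\rangle|=2$. By (5), Euler's identity, and (14) applied to $\varphi_2$,
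$$4\Box_vf=\nabla^2\varphi_2(h,h)+\nabla^2\varphi_2(h',h')+d\varphi_2(2x)\le2f-\frac2f .$$
Hence $\Box_v\log f\le\frac12(1-f^{-2})$.

Fix $o\in M_1$, take $\rho$ from Lemma 3, and pull it back to $S_1$. The function $(R-\rho)/f$ attains a positive maximum on the compact set $\{\rho\le R\}$. At the maximum point, $\log f-\log(R-\tilde\rho)$ has a local minimum. By (6), at that point,
$$0\le\tfrac12(1-f^{-2})+\frac{A(R+1)}{(R-\rho)^2}.$$
So the maximum of $(R-\rho)^2/f^2$ on $\{\rho\le R\}$ is at most $R^2+2A(R+1)$. Evaluating over $o$ and letting $R\to\infty$ gives $f\ge1$ there. Since $o$ was arbitrary, $f\ge1$ on $S_1$.

Minimizing first over the phase of $\Omega_1$, we find
$$\inf_{S_1}\varphi_2\circ\psi_1=\inf_{\Omega_1,\Omega_2}|\langle\Omega_2,\Omega_1+\bar\Omega_1\rangle|
=\inf_{\Omega_1,\Omega_2}\Big|\,|\langle\Omega_2,\bar\Omega_1\rangle|-|\langle\Omega_2,\Omega_1\rangle|\,\Big| ,$$
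where $\Omega_j$ ranges over $S_j$. The last expression is symmetric in the indices $1$ and $2$. Therefore $\varphi_1\circ\psi_2\ge1$ as well.

By homogeneity, and because $\varphi_j$ vanishes off $U_j$, the two inequalities say that $\varphi_2\ge\varphi_1$ and $\varphi_1\ge\varphi_2$ on $V$. So the hyperspheres coincide. At a point $x=\psi(\Omega)$ we have $\operatorname{Re}\Omega=x/2$, and Lemma 7 recovers $\operatorname{Im}\Omega$ from $d\varphi_x$. Hence $\Phi_1(M_1)=\Phi_2(M_2)$. ∎

This completes the proof of Theorem A.

## 7. Uniformization and monodromy

**Proof of Theorem B(2).** Take $x\in U$. Locally $a_x^2=e^K|\langle\sigma,x\rangle|^2$, and $a_x$ has no zeros. So $\log a_x^2$ is a global Kähler potential. By Proposition 4 it is an exhaustion with bounded gradient, and $M$ is diffeomorphic to $\mathbb R^{2n}$. By Grauert's theorem, a manifold with a strictly plurisubharmonic exhaustion is Stein.

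The Kähler form of $M$ is thus the differential of a bounded one-form. For compact $X$ this is the definition of Kähler hyperbolicity, which implies $(-1)^n\chi(X)>0$ by Gromov [Gr]. ∎

**Proof of Theorem B(3).** Since $\psi$ is proper and injective, so is the circle-equivariant map $S\to\{y\in V_{\mathbb C}:\gamma(y,y)=1\}$. Dividing by the circle shows that $\Phi$ is a proper embedding into the domain of positive lines. The group $\pi_1(X)$ acts freely and properly discontinuously on $M$, and $\Phi$ is equivariant. So the monodromy is faithful and discrete.

For boundedness, fix $\Omega_0\in S_o$. Let $V_0$ and $V_1$ be the real points of $L_o\oplus\bar L_o$ and $H_o\oplus\bar H_o$. For $\Omega\in S$ put
$$\alpha=\gamma(\Omega,\Omega_0),\qquad \beta=\gamma(\Omega,\bar\Omega_0),\qquad \ell=\gamma(\Omega,\cdot):V\to\mathbb C .$$
By Theorem A(2), $\ell$ has no zero on $U$, and $U\supset V_0\setminus\{0\}$. So $\ell|_{V_0}$ is a real isomorphism, which means $|\alpha|\ne|\beta|$. Since $S$ is connected and $\beta=0$ at $\Omega_0$, we have $|\beta|<|\alpha|$ throughout.

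Given $h\in V_1$, choose $x\in V_0$ with $\ell(x)=\ell(h)$. Then $x-h\notin U$, so Theorem A(2) gives $a_x(o)\le\sqrt3\,b_h(o)$. Hence
$$|\ell(h)|=|\ell(x)|\le(|\alpha|+|\beta|)\,a_x(o)\le2\sqrt3\,|\alpha|\,b_h(o).$$
So all components of $\Omega/\alpha$ are bounded, independently of $\Omega$. ∎

**Proof of Theorem C.** Let $G$ be the identity component of the real points of the Zariski closure of $\Gamma$, and let $\mathfrak g\subset\mathfrak{sp}(V)$ be its Lie algebra. After passing to a finite cover of $X$ we may assume $\Gamma\subset G$. The decomposition $L\oplus H\oplus\bar H\oplus\bar L$ is a polarized integral variation of Hodge structure on $X$. We use the following standard facts.

- For such a variation on a quasi-projective variety, $G$ is semisimple, and the Hodge components of a $\Gamma$-invariant tensor are flat ([De, §4.2], [Sc, §7]).
- The Lie algebra of a reductive algebraic subgroup of $\mathrm{GL}(V)$ is the annihilator of its invariant tensors (Chevalley).
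- An arithmetic subgroup of a semisimple group has finite covolume (Borel–Harish-Chandra).
- Let $B\in\mathfrak g$ have $\operatorname{ad}B$ diagonalizable over $\mathbb R$. In a unitary representation of $G$, a vector fixed by $\exp(\mathbb RB)$ is fixed by the connected normal subgroup whose Lie algebra is the ideal generated by $B$. This is the Mautner phenomenon [Mr].

We work on the universal cover $M$. By (3), it suffices to show that $DC=0$. Suppose not.

**Step 1: noncompact stabilizers.** Take a flat tensor of pure Hodge type, and let $\tau$ be its array of components in the moving frame $P$ of (13). Then $\dot\tau+\theta\cdot\tau+\theta^*\cdot\tau=0$. The three terms have different Hodge types, so each vanishes. Hence the real endomorphism $\dot PP^{-1}=PTP^{-1}$ annihilates all $\Gamma$-invariant tensors, and so lies in $\mathfrak g$. Differentiating along the geodesic gives
$$B:=P\dot TP^{-1}\in\mathfrak g .$$
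This operator kills $L\oplus\bar L$. On $H\oplus\bar H$ it acts by a Hermitian matrix with off-diagonal block $DC(v,v,\cdot,\cdot)$.

Let $U'\subset U$ be the nonempty open set of vectors $r\psi(\Omega)$ over points where $DC\ne0$. Since $DC$ is symmetric, at such a point we can choose $v$ with $B\neq0$. So for each $x\in U'$ there is an $\mathbb R$-diagonalizable $B_x\in\mathfrak g$ with $B_xx=0$ that has a nonzero real eigenvalue on $x^\perp/\mathbb Rx$. Let $\mathfrak n_x$ be the ideal it generates.

**Step 2: invariance of $\varphi$.** The function $\varphi$ is continuous on $V$ and $\Gamma$-invariant. So for $x\in U'$, the function $\Gamma k\mapsto\arctan\varphi(kx)$ is a continuous element of $L^2(\Gamma\backslash G)$. It is right-invariant under $\exp(\mathbb RB_x)$, and hence under $\exp\mathfrak n_x$. Therefore $d\varphi_x(\mathfrak n_xx)=0$.

For an ideal $\mathfrak n$, let $U_{\mathfrak n}=\{y\in U:d\varphi_y(\mathfrak ny)=0\}$. This is a closed real-analytic subset of $U$. The sets $U_{\mathfrak n_x}$ cover $U'$, and $\mathfrak g$ has only finitely many ideals. So for some $x\in U'$ the set $U_{\mathfrak n_x}$ has an interior point. Since $U$ is connected, $U_{\mathfrak n_x}=U$.

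**Step 3: contradiction.** For this $x$, the linear symplectic flow $\exp(sB_x)$ fixes $x$ and preserves $\varphi$ near $x$. It therefore preserves the form induced by $\nabla^2\varphi_x$ on $x^\perp/\mathbb Rx$. That form is definite by Lemma 7. This is impossible, because $B_x$ has a nonzero real eigenvalue on that space. Hence $DC=0$, the curvature tensor is parallel, and $X$ is locally symmetric. ∎
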